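\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title[Sharp Tails at the Spectral Edge]{Sharp Lower and Upper Tails for the Edge Eigenvalues of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the adjacency eigenvalues of the Erd\H os--R\'enyi graph $\cG_{n,p}$, and let $d=np$. For a level $x\to\infty$ with $x\ge(2+\e)\sqrt d$ and fixed $r\ge2$, we prove that $-\log\P(\lambda_r\le x)$ is asymptotic to the expected number of eigenvalues above $x$, whenever this number diverges. The same holds for $r=1$ if $x\ge(1+\e)d$. For $d\ge1/x$ we evaluate this number explicitly, up to a factor $1+o(1)$. Bhattacharya, Bhattacharya and Ganguly had found the iterated logarithm of the joint lower tail for $d\ll\sqrt{\log n/\log\log n}$, and left the marginal lower tails open. We also find the joint upper tail probability up to a factor $1+o(1)$, for degrees up to order $\log n$. Finally, for all $1\ll d\ll n$, we find the exact lower tail rate for levels inside the bulk, where the speed is $nd$. The proofs at the edge replace monotonicity in the edges by a recursion in the number of vertices.
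\end{abstract}

\maketitle

\section{Introduction}

The probability that an extreme eigenvalue lies far from its usual position has been studied for many random matrices. Sparse random graphs are special among these models, because their extreme eigenvalues are created by individual vertices. Let $\cG_{n,p}$ be the Erd\H os--R\'enyi graph, let $d=np$, and let $\lambda_1\ge\dots\ge\lambda_n$ be its adjacency eigenvalues. Krivelevich and Sudakov \cite{KS} showed that $\lambda_1$ is close to the larger of $d$ and the square root of the maximum degree. For $d=O(\log n)$, the eigenvalues well beyond the bulk edge $2\sqrt d$ come from vertices of large degree, apart from one eigenvalue near $d$ \cite{ADK1,BBK1,TY}. In wide ranges of $d$ the largest of them have Poisson fluctuations \cite{ADK2,HM}.

The work closest to ours is that of Bhattacharya, Bhattacharya and Ganguly \cite{BBG}. Put $L_p=\log n/\log(d^{-1}\log n)$. For $n^{-o(1)}\le d\ll\sqrt{\log n/\log\log n}$ and fixed $t_1\ge\dots\ge t_r>0$, they proved
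\begin{align}
\P\big(\lambda_a\ge t_a\sqrt{L_p}\text{ for all }a\le r\big)&=n^{-\sum_a(t_a^2-1)+o(1)}&&\text{if }t_r>1,\label{eq:bbgU}\\
\P\big(\lambda_a\le t_a\sqrt{L_p}\text{ for all }a\le r\big)&=\exp\big(-n^{1-t_r^2+o(1)}\big)&&\text{if }t_1<1.\label{eq:bbgL}
\end{align}
Results of the same precision for weighted graphs are in \cite{GHN,GN}. For denser graphs, the upper tail of $\lambda_1$ was found in \cite{Ba,BG,CD}, and that of $\lambda_2$ for polynomially large $d$ in \cite{AB}. Augeri \cite{Au} proved a large deviation principle for the spectral measure when $\log n\ll d\ll n$.

These results leave three questions. First, \eqref{eq:bbgL} determines the logarithm of the probability only up to a factor $n^{o(1)}$. Second, its proof uses the constraint on $\lambda_1$. The lower tail of $\lambda_2$ alone, which is not a monotone function of the edges, is posed as an open problem at the end of \cite[Section 4]{BBG}. Third, as noted in \cite{Au}, the large deviations of $\lambda_2$ for $\sqrt{\log n/\log\log n}\ll d\lesssim\log n$ are not covered. We address all three.

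\subsection{Statements of the Main Results}
All parameters may depend on $n$ unless they are called fixed, and $a\sim b$ means $a/b\to1$. Put
\[
h(s)=s\log s-s+1,\qquad h(0)=1.
\]
For each $d>0$, the expected empirical spectral measure of $\cG_{N,d/N}$ converges weakly as $N\to\infty$ to a probability measure $\nu_d$ \cite{KSV}. We consider levels $x$ with
\begin{equation}\label{eq:H}
x\to\infty\qquad\text{and}\qquad x\ge(2+\e)\sqrt d,
\end{equation}
where $\e>0$ is fixed, and we write
\[
\mu=\mu(x)=n\,\nu_d\big((x,\infty)\big).
\]
This quantity is evaluated in Proposition \ref{ppn:mu} below.

\subsubsection{Lower Tails of the Edge Eigenvalues}
Our main result needs no separate assumption on $p$. It is proved in Section \ref{sec:lower}.

\begin{thm}\label{thm:lower}
Assume \eqref{eq:H} and $\mu\to\infty$. Let $r\ge2$ satisfy $r/\mu\to s\in[0,1)$. Then
\[
-\log\P(\lambda_r\le x)\sim h(s)\,\mu .
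\]
In particular, $-\log\P(\lambda_r\le x)\sim\mu$ for fixed $r$. If $x\ge(1+\e)d$, this also holds for $r=1$.
\end{thm}

With $x=t_r\sqrt{L_p}$, the event in \eqref{eq:bbgL} lies between $\{\lambda_1\le x\}$ and $\{\lambda_r\le x\}$. Its probability is therefore $\exp(-(1+o(1))\mu)$.

Below the bulk edge it is no longer enough to suppress a few vertices. The next theorem, proved in Section \ref{sec:bulk}, shows that thinning the whole graph is then optimal.

\begin{thm}\label{thm:bulk}
Let $1\ll d\ll n$ and $2\le r=o(n)$. For fixed $s\in(0,1)$,
\[
-\log\P\big(\lambda_r\le2\sqrt{sd}\big)\sim h(s)\,\frac{nd}2,
\qquad
-\log\P(\lambda_1\le sd)\sim h(s)\,\frac{nd}2 .
\]
\end{thm}

The statement about $\lambda_1$ is the easy one. For $d\gg\sqrt{\log n/\log\log n}$ it is due to \cite{CD} and \cite[Section 5]{BBG}.

\subsubsection{Joint Upper Tails of the Edge Eigenvalues}
For the upper tail we obtain the asymptotics of the probability itself. The proof is in Section \ref{sec:upper}.

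\begin{thm}\label{thm:upper}
Fix $r\ge1$ and $c,C>0$. Let $x_1\ge\dots\ge x_r$ satisfy \eqref{eq:H}, with $n^{-C}\le\mu(x_1)\le\mu(x_r)\le n^{-c}$. Assume either that $x_r\ge(1+\e)d$, and put $\iota=0$, or that $x_1\le(1-\e)d$, and put $\iota=1$. Then
\[
\P(\lambda_{a+\iota}>x_a\text{ for all }a\le r)\sim
\operatorname{Vol}\{0\le u_1\le\dots\le u_r:\ u_a\le\mu(x_a)\text{ for all }a\}.
\]
\end{thm}

The volume lies between $\prod_a\mu(x_a)/r!$ and $\prod_a\mu(x_a)$.

\subsubsection{The Tail of the Limiting Spectral Measure}
Define
\[
m=\frac2{x+\sqrt{x^2-4d}},\qquad \rho=dm^2,\qquad D=\frac xm,\qquad I=d\,h(D/d),
\]
\[
\sigma^2=\rho(1+\rho),\qquad\theta=D-\frac{\sigma^2}{1-\rho}.
\]
Let $\alpha$ be Poisson with mean $d$, put $\pi(k)=\P(\alpha=k)$, and let $Z$ be an independent standard Gaussian. Write $\cN_x(G)$ for the number of eigenvalues of a graph $G$ that exceed $x$.

\begin{ppn}\label{ppn:mu}
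Assume \eqref{eq:H}.
\begin{enumerate}
\item[(a)] We have $\nu_d((x,\infty))=e^{-(1+o(1))I}$. If $I=O(\log n)$, then $\E\cN_x(\cG_{n,p})=(1+o(1))\mu+O(1)$.
\item[(b)] If $d\ge1/x$, then $\nu_d((x,\infty))\sim\P(\alpha+\sigma Z>\theta)$.
\item[(c)] If $d<1/x$ and $x^2-\lfloor x^2\rfloor\ge x^{-1/2}$, then $\nu_d((x,\infty))\sim\P(\alpha>x^2)$.
\end{enumerate}
\end{ppn}

Poissonian tails for $\nu_d$ were predicted in the physics literature \cite{RB,SC}. A mixture of Gaussians as in (b) appears in \cite{ADK2} as the intensity of the typical top eigenvalues.

If $n^{-o(1)}\le d\ll\log n$ and $x=t\sqrt{L_p}$, then (a) gives $\mu=n^{1-t^2+o(1)}$, and we recover \eqref{eq:bbgU} and \eqref{eq:bbgL}. If $d=b\log n$ and $x=t\sqrt d$ with $t>2$, the exponent of $n$ in $\mu$ is $1-b\,h\big(t(t+\sqrt{t^2-4})/2\big)$. This has the form predicted in \cite{AB} for upper tails of sparse Wigner matrices.

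For a fully explicit example, fix $d$ and $r$, and keep $x^2-d$ bounded away from the integers. As long as the right side diverges,
\[
-\log\P(\lambda_r\le x)\sim n\,e^{-d}\frac{d^k}{k!},\qquad k=\lceil x^2-d\rceil .
\]
The shift by $d$ shows that the approximation of eigenvalues by square roots of degrees fails at this precision.

\subsection{Proof Ideas}
We first show that $\cN_x$ essentially counts \emph{peaks}: vertices of large degree whose neighbourhood is a tree with top eigenvalue above $x$. The link between edge eigenvalues and such neighbourhoods is taken from \cite{ADK1,ADK2,HM}. We need it with high accuracy for up to $n^{1-o(1)}$ eigenvalues. We obtain it from the nonbacktracking bound of \cite{BBK2} and the IMS localization formula for Schr\"odinger operators (see \cite{Si}).

\smallskip
\noindent\textsf{The Lower Tail}: Poisson lower tails are usually proved with the Harris and Janson inequalities (see \cite{JW}), which need monotonicity in the edges. We use instead that $\cN_x$ is monotone in the vertices: by interlacing, adding a vertex increases it by $0$ or $1$. The conditional probability that a new vertex is a peak is close to $\mu/n$, outside an event of probability much smaller than $e^{-\mu}$. This yields the recursion $(j+1)w_{j+1}=\mu w_j$ of the Poisson weights, approximately, between graphs on $N$ and $N+1$ vertices. The recursion is a form of the size-bias identity behind the Stein--Chen method \cite{BHJ}. Here it holds with a small relative error even for very unlikely events, so it can be iterated $O(\mu)$ times.

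\smallskip
\noindent\textsf{The Upper Tail}: The structure theorem fails only with superpolynomially small probability, so a first moment computation for the peaks suffices.

\smallskip
\noindent\textsf{Inside the Bulk}: Following an idea of Augeri \cite{Au}, we show that the diagonal of the resolvent satisfies an approximate quadratic vector equation, even on events of probability $e^{-O(nd)}$. This equation bounds the average degree by a quarter of the squared spectral edge.

\section{Large Deviations for the Poisson Tree}\label{sec:tree}

\subsection{Preliminaries}
In Sections \ref{sec:tree}--\ref{sec:upper} we assume \eqref{eq:H} and take $x$ large. The letters $c,C$ denote positive constants that may change from line to line. The definitions give
\begin{equation}\label{eq:basic}
\begin{gathered}
1/m=x-dm,\qquad 1/x\le m\le2/x,\qquad\rho\le1-c,\qquad D/d\ge2+c,\\
\sigma^2\asymp d/x^2,\qquad I\asymp x^2\log(x^2/d).
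\end{gathered}
\end{equation}
The derivative of $t\mapsto dh(t/d)$ is $\log(t/d)$, so $dh(t/d)\sim I$ whenever $t\sim D$.

Fix $\kappa>0$ with $4/(2+\e)^2+5\kappa\le1$. We use the parameters
\[
\delta=\frac1{\log x},\quad K=\lceil\log^3x\rceil,\quad R=\lceil x^{19/10}\rceil,\quad L=3KR,\quad\ell=3L,\quad\xi=x^{-11/4},\quad W=x^{5\ell},
\]
and the degree thresholds
\[
\tau_0=d+\delta x^2\quad<\quad\tau=d+\kappa x^2\quad<\quad D_0=(1-\sqrt\delta)D\quad<\quad\Delta=x^3.
\]
Then $4\tau\le(1-\kappa)x^2$ and $\log W=o(\delta^2x^2)$. If all degrees are at most $\Delta$, a ball of radius $\ell+1$ has at most $W/4$ vertices.

Given a finite rooted tree and $y>0$, define recursively from the leaves
\begin{equation}\label{eq:rec}
g_v=\Big(y-\sum_{u\text{ child of }v}g_u\Big)^{-1}.
\end{equation}
The denominators are the pivots in Gaussian elimination of $y-A$, where $A$ is the adjacency matrix. If all non-root pivots are positive, then the root pivot has the sign of $y-\lambda_1$.

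\subsection{The Probability of a Peak}
Let $\cT$ be the set of isomorphism classes of rooted trees of depth at most $L$ whose root degree lies in $[D_0,\Delta]$ and whose other degrees are at most $\tau$. Put
\[
\cT^-=\{T\in\cT:\lambda_1(T)>x\},\qquad
\cT^+=\cT^-\cup\{T\in\cT:T\text{ has depth }L,\ \lambda_1(T)>x-\xi\}.
\]
Let $\Pi$ be the law of the Poisson$(d)$ Galton--Watson tree cut at depth $L$, and put $q^\pm=\Pi(\cT^\pm)$. These numbers do not involve $n$.

\begin{lem}\label{lem:q}
We have $q^+\sim q^-=e^{-(1+o(1))I}$. Parts \textup{(b)} and \textup{(c)} of Proposition \ref{ppn:mu} hold with $q^-$ in place of $\nu_d((x,\infty))$.
\end{lem}

\begin{proof}
Condition the offspring law of the non-root vertices to be at most $\tau-1$. The excluded event has probability at most $e^{-cx^2}=o(1/W)$. Hence the probability of each $T\in\cT$ changes by a factor $1+o(1)$, uniformly.

Let $y\in\{x,x-\xi\}$. Since $4\tau\le y^2$, induction in \eqref{eq:rec} gives $1/y\le g_v\le2/y$ at every non-root vertex. Let $g_1,g_2,\dots$ be independent copies of the value $g$ at a child of the root, and put $f_k(y)=\P(g_1+\dots+g_k>y)$. Then
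\begin{equation}\label{eq:sum}
\Pi\big(T\in\cT:\lambda_1(T)>y\big)\sim\sum_{D_0\le k\le\Delta}\pi(k)f_k(y).
\end{equation}

\noindent\emph{Case} 1: $d\ge1/x$. We show that \eqref{eq:sum} is asymptotic to $\P(\alpha+\sigma Z>\theta)$ for both values of $y$.

We first compute the mean and variance of $g$. Let $g^{(j)}$ be the value at depth $L-j$, and put $a_j=\E g^{(j)}$. Then $g^{(j+1)}=\varphi(S)$, where $\varphi(s)=1/(y-s)$ and $S\in[0,y/2]$ is the sum over the children. The conditioning changes the first four moments of $S$ by $O(e^{-cx^2})$, which is absorbed in the errors below. Up to this error,
\[
\E S=da_j,\qquad\Var S=d\,\E(g^{(j)})^2,\qquad\E|S-\E S|^i=O\big((d^{i/2}+d)x^{-i}\big)\quad(i=3,4).
\]
On $[0,y/2]$ the $i$-th derivative of $\varphi$ is $O(x^{-i-1})$. In particular $\Var g^{(j)}=O(d/x^6)$ for all $j$. Taylor's formula now gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
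a_{j+1}=\varphi(da_j)+da_j^2\varphi(da_j)^3+O(d/x^6),\\
\Var g^{(j+1)}=da_j^2\varphi(da_j)^4\big(1+O(1/x)\big).
\end{gathered}
\end{equation}
Write $m_y,\rho_y,\theta_y$ for the quantities at level $y$. The map $a\mapsto\varphi(da)$ has Lipschitz constant at most $4d/y^2\le1-c$ on $[0,2/y]$. Its fixed point is $m_y$, where its derivative is $\rho_y$. Hence $a_j=m_y+O(d/x^5)$ for $j\ge L/2$. For these $j$, \eqref{eq:taylor} becomes
\[
a_{j+1}-m_y=\rho_y(a_j-m_y)+dm_y^5+O(d/x^6).
\]
Thus $a:=\E g=m_y+dm_y^5/(1-\rho_y)+O(d/x^6)$. Since $ydm_y^3=\rho_y(1+\rho_y)$, this gives $y/a=\theta_y+O(d/x^3)$. Also $\theta_y=\theta+O(x\xi)$, $\sigma\ge cx^{-3/2}$ and $Ddm^4=\sigma^2$. Therefore
\begin{equation}\label{eq:mv}
y/a=\theta+O(\sigma x^{-1/4}),\qquad k\Var(g/a)=\sigma^2\big(1+O(1/x)\big)\quad\text{for }|k-\theta|\le x.
\end{equation}

Next we bound exponential moments. Let $(g',S')$ be an independent copy of $(g,S)$, where $g=\varphi(S)$. We have $|g-g'|/a\le4|S-S'|/y$. By Jensen's inequality and symmetry,
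\[
\E e^{u(g/a-1)}\le\E\cosh\big(4u(S-S')/y\big)=\E e^{4u(S-S')/y}.
\]
Before conditioning, $S$ is a compound Poisson sum of rate $d$ with jumps at most $2/y$. It follows that
\begin{equation}\label{eq:mgf}
\E\exp\Big(u\sum_{i\le k}(g_i/a-1)\Big)\le2\exp(Ckdu^2/x^4)\qquad(k\le\Delta,\ |u|\le x^2/10).
\end{equation}

We now compare \eqref{eq:sum} with $\sum_k\pi(k)\P(\sigma Z>\theta-k)$. The latter is at least $\pi(k_*)/2$, where $k_*=\lceil\theta\rceil$. For $k\ge k_*$ we have $\pi(k+1)\le\pi(k)/2$. So the terms with $k>\theta+\log x$ contribute $o(\pi(k_*))$ to both sums.

Suppose $t:=\theta-k>\sigma\log^3x$, and take $u=\sigma^{-1}\log^2x$ in \eqref{eq:mgf}. As $ut\ge\log^5x$, we get $f_k(y)\le2e^{-ut/3}$. The Gaussian tail obeys the same bound. Moreover $\pi(k)/\pi(k_*)\le x^{4(t+1)}\le e^{ut/12}$. So these terms also contribute $o(\pi(k_*))$.

For the remaining $k$ we use Feller's form of Cram\'er's theorem \cite{Fe}. It states that a sum of independent centred variables bounded by $\beta=o(1)$, with total variance $1$, exceeds $z$ with probability $(1+o(1))\P(Z>z)$, uniformly for $0\le z=o(\beta^{-1/3})$. For $z\le0$ the same follows from the central limit theorem. Taking $k=1$ and $u=\pm x^2/(10+10\sqrt d)$ in \eqref{eq:mgf} gives
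\[
\P\big(|g/a-1|>\sigma x^{-1/3}\big)\le Ce^{-cx^{1/6}}.
\]
Conditioning each $g_i$ on the complement changes probabilities, means and variances by $O(e^{-cx^{1/6}})$. This is negligible compared with $\P(Z>2\log^3x)$. Feller's theorem then applies with $\beta=O(x^{-1/3})$, and \eqref{eq:mv} gives $f_k(y)\sim\P(\sigma Z>\theta-k)$ uniformly. This proves (b) and $q^+\sim q^-$.

\smallskip
\noindent\emph{Case} 2: $d<1/x$. Put $k_*=\lfloor x^2\rfloor+1$. Then $f_k(y)=1$ for $k\ge k_*$. If the $i$-th child of the root has $\beta_i$ children, then $yg_i\le1+4\beta_i/y^2$. The sum $\beta_1+\dots+\beta_k$ is stochastically dominated by a Poisson$(kd)$ variable. So for $t:=y^2-k\ge x^{-1/2}/2$,
\[
f_k(y)\le\P\Big(\sum_{i\le k}\beta_i>ty^2/4\Big)\le(4ed/t)^{ty^2/4}\le d^{\,ty^2/12}.
\]
Since $\pi(k)/\pi(k_*)\le d^{-4(t+2)}$, these $k$ contribute $o(\pi(k_*))$ to \eqref{eq:sum}.

All other $k$ exceed $x^2-x^{-1/2}$, which proves (c). In any case they satisfy $k\ge k_*-1$, so their total Poisson mass is at most $2d^{-4}\pi(k_*)$. Given a root degree $k\le\Delta$, the tree reaches depth $L$ with probability at most $\Delta d^{L-1}$. Hence $q^+-q^-=o(\pi(k_*))$.

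\smallskip
In both cases $k_*\sim D$ and $\pi(k_*)/3\le q^-\le\P(\alpha\ge D_0)$. Stirling's formula and Chernoff's bound give $q^-=e^{-(1+o(1))I}$.
\end{proof}

\section{The Structure Theorem and Proof of Proposition \ref{ppn:mu}}\label{sec:structure}

\subsection{Preliminaries}
In this section we also assume
\begin{equation}\label{eq:Ilog}
I=O(\log n).
\end{equation}
Then $d\le x^2=O(\log n)$, $W=n^{o(1)}$ and $\max\{p,1/n\}\le e^{-cI}$. We will vary the number of vertices while keeping $p$, $d$, $x$ and all the parameters unchanged. Call $N$ \emph{admissible} if $|N/n-1|\le e^{-\delta I}$, and write $G_N=\cG_{N,p}$. All estimates are uniform over admissible $N$.

Put $b(t)=\P(\mathrm{Bin}(N,p)\ge t-3K)$. For $d\le t\le\Delta$, Chernoff's bound gives $\P(\mathrm{Bin}(N,p)\ge t)\le2e^{-dh(t/d)}$. The function $h$ is convex, $h(1+su)\ge s^2h(1+u)$ for $0\le s\le1$ and $u\ge0$, and $D\le x^2$. Hence
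\begin{equation}\label{eq:tails}
b(\tau_0)\le e^{-c\delta^2I},\quad b(\tau)\le e^{-cI},\quad b(D_0)\le e^{-(1-o(1))I},\quad b(\Delta)\le e^{-\omega(I)}.
\end{equation}
If a function $f$ changes by at most $\beta$ when one edge is added, Freedman's inequality \cite{Fr} for the edge exposure martingale gives
\begin{equation}\label{eq:freedman}
\P\big(|f(G_N)-\E f(G_N)|>t\big)\le2\exp\Big(-\frac{t^2}{N^2p\beta^2+2\beta t}\Big).
\end{equation}

We also need two spectral bounds, which are proved in Appendix \ref{sec:app}. The first does not use \eqref{eq:Ilog}. Let $J$ be the all-ones matrix.

\begin{lem}\label{lem:low}
Fix $\eta\in(0,1)$. Let $N\to\infty$, $p\to0$ and $t\to\infty$, with $t\ge Np$. With probability $1-N^{-\omega(1)}$, the principal submatrix of $A(\cG_{N,p})-pJ$ on the vertices of degree at most $t$ has largest eigenvalue at most $(2+\eta)\sqrt t$.
\end{lem}

\begin{lem}\label{lem:subcrit}
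If a tree has all degrees at most $D_0$, and at most $K$ degrees above $\tau_0$, then its largest eigenvalue is at most $x-K-1$.
\end{lem}

\subsection{Geometric Properties}
Let $B_k(v)$ be the subgraph induced on the vertices within distance $k$ of $v$. The \emph{excess} of a connected graph is the number of edges outside a spanning tree. We classify vertices as follows.
\begin{itemize}
\item $v$ is \emph{high} if $\deg v>\tau_0$, and is a \emph{hub} if $\deg v\ge D_0$.
\item $v$ is \emph{wild} if $\deg v>\Delta$, or $B_\ell(v)$ contains more than $K$ high vertices, or $B_\ell(v)$ has excess at least $K$.
\item A hub $v$ is \emph{clean} if $\deg v\le\Delta$, $B_\ell(v)$ is a tree, and all other vertices of $B_\ell(v)$ have degree at most $\tau$ in the whole graph. Its \emph{type} is the rooted tree $B_L(v)\in\cT$.
\item A clean hub whose type lies in $\cT^\pm$ is a \emph{$\pm$-peak}.
\end{itemize}
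Let $X^\pm$ be the set of $\pm$-peaks. Let $Y$ consist of the wild vertices and the hubs that are not clean.

\begin{lem}\label{lem:geom}
Fix $k$, and let $v_1,\dots,v_k$ be distinct vertices of $G_N$.
\begin{enumerate}
\item[(a)] The probability that $v_1$ is wild is $e^{-\omega(I)}$.
\item[(b)] Consider the event that $\deg v_i\ge t_i$ for all $i$, and that $B_\ell(v_1)$ contains a cycle or a vertex other than $v_1$ of degree above $\tau$. It has probability at most $e^{-cI}\prod_ib(t_i)$.
\item[(c)] Uniformly in $T_1,\dots,T_k\in\cT$, the probability that each $v_i$ is a clean hub of type $T_i$ is $(1+o(1))\prod_i\Pi(T_i)$.
\end{enumerate}
In particular, $\E|X^\pm|\sim nq^-$ and $\E|Y|\le nq^-e^{-cI}$.
\end{lem}

\begin{proof}
We use two estimates. First, for $j\le2K$, consider trees in $G_N$ formed by $j$ paths of length at most $\ell$ from $v_1$, with marked endpoints. Add the paths one at a time, choosing a branch point, a length and the new vertices. Each path multiplies the expected count by at most $(2K\ell+1)(\ell+1)\max\{1,Np\}^\ell\le W$. So the expected number of such trees is at most $W^j$.

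Second, condition on the presence of a given subgraph of maximum degree at most $2K$, and mark at most $K$ vertices. The probability that their degrees reach given thresholds $t_i$ is at most $\prod_ib(t_i)$. Indeed, each needs $t_i-3K$ further edges to unmarked vertices, and these edges are independent.

For (a), a ball of excess at least $K$ contains a tree formed by $2K$ paths, with $K$ further edges between their endpoints. Hence the probability is at most
\[
b(\Delta)+(Wb(\tau_0))^K+(W^2p)^K .
\]
This is $e^{-\omega(I)}$ by \eqref{eq:tails}, because $K\delta^2\to\infty$.

For (b), the ball contains a cycle, or another $v_i$, or a vertex outside $\{v_1,\dots,v_k\}$ of degree above $\tau$. These cases give the bound $(W^2p+W/N+Wb(\tau))\prod_ib(t_i)$.

For (c), distinct clean hubs are at distance more than $\ell$. So their $L$-balls are disjoint and have no edges between them. Suppose the $T_i$ have $t\le kW$ vertices in total, of which $t_0$ have depth less than $L$. The probability that the $L$-balls form such a copy of $T_1,\dots,T_k$ is
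\[
\frac{(N-k)!}{(N-t)!}\cdot\frac{p^{t-k}(1-p)^{t_0(N-t)+\binom t2-(t-k)}}{\prod_i|\mathrm{Aut}(T_i)|}
\sim\frac{d^{t-k}e^{-dt_0}}{\prod_i|\mathrm{Aut}(T_i)|}=\prod_i\Pi(T_i).
\]
Here we used $W^2(1+d)^2(e^{-\delta I}+1/n)\to0$. Given these balls, continue a breadth-first search through depth $\ell$. Stop if a non-root degree exceeds $\tau$, or if a new edge joins two discovered vertices. This has probability at most $kWb(\tau)+(kW)^2p=o(1)$. Otherwise all the $v_i$ are clean.

The last assertion follows from (a)--(c), \eqref{eq:tails} and Lemma \ref{lem:q}.
\end{proof}

We can now state the structure theorem. From here on $\iota\in\{0,1\}$, and $\iota=0$ is allowed only if $x\ge(1+\e)d$.

\begin{ppn}\label{ppn:structure}
Every graph $G$ satisfies $\cN_x(G)\ge|X^-|$. With probability $1-n^{-\omega(1)}$, deleting $X^+\cup Y$ from $G_N$ leaves a graph with $\cN_x\le\iota$. On this event,
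\[
|X^-|\le\cN_x(G_N)\le\iota+|X^+\cup Y| .
\]
\end{ppn}

Before proving it, we deduce Proposition \ref{ppn:mu}.

\subsection{Proof of Proposition \ref{ppn:mu}}
Under \eqref{eq:Ilog}, Lemma \ref{lem:geom} and Proposition \ref{ppn:structure} give
\[
\E\cN_x(G_n)=(1+o(1))nq^-+O(1).
\]
By Lemma \ref{lem:q}, it remains to prove $\nu_d((x,\infty))\sim q^-$. Neither side involves $n$, so we may choose $n$ as large as we like in terms of $d$ and $x$.

Weak convergence on the open set $(x,\infty)$ gives $\nu_d((x,\infty))\le(1+o(1))q^-$. For the converse, let $x'>x$ be the minimum of $\lambda_1$ over the finite set $\cT^-$. The $L$-balls of the peaks are disjoint and non-adjacent, so interlacing gives at least $|X^-|$ eigenvalues in $[x',\infty)$. Weak convergence on this closed set gives $\nu_d([x',\infty))\ge(1-o(1))q^-$. \qed

\subsection{Proof of Proposition \ref{ppn:structure}}
The bound $\cN_x\ge|X^-|$ follows from interlacing, as just explained. The final upper bound follows by interlacing from the deletion statement, which we now prove.

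By \eqref{eq:tails}, \eqref{eq:freedman} and Lemma \ref{lem:low}, the following hold with probability $1-n^{-\omega(1)}$.
\begin{enumerate}
\item[(i)] There are at most $ne^{-c\delta^2I}$ high vertices.
\item[(ii)] The restriction of $A(G_N)-\iota pJ$ to the vertices that are not high has largest eigenvalue at most $x-1$.
\end{enumerate}
For (ii) with $\iota=1$, note that $(2+\eta)\sqrt{\tau_0}\le x-1$ if $\eta<\e$. With $\iota=0$, use $Np+3\sqrt{\tau_0}=d+o(x)\le x-1$. Assume (i) and (ii). The classification of vertices always refers to $G_N$.

Suppose a clean hub $v\notin X^+$ has a type of depth less than $L$. Then $B_L(v)$ is a component of $G_N$ with $\lambda_1\le x$. Such components, and their subgraphs, contribute nothing to $\cN_x$. Let $G'$ be obtained by deleting them together with $X^+\cup Y$. Since $J$ has rank one, it suffices to prove that
\[
M:=A(G')-\iota pJ\quad\text{satisfies}\quad\lambda_1(M)\le x.
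\]

\noindent\emph{Step} 1. Let $V$ be the set of high vertices in $G'$, and let $U$ be the set of vertices within $G'$-distance $R$ of $V$. We claim that
\begin{equation}\label{eq:U}
\lambda_1(G'[U])\le x-\xi .
\end{equation}
Let $F$ be a component of $G'[U]$, and let $v$ be any high vertex of $F$. The high vertices of $F$ are linked by steps of length at most $2R+1$. If there were more than $K$ of them, then $K+1$ would lie within distance $K(2R+1)\le\ell$ of $v$, and $v$ would be wild. So there are at most $K$, and $F\subseteq B_L(v)$. In particular, $F$ has excess less than $K$.

If $F$ contains no hub, apply Lemma \ref{lem:subcrit} to a spanning tree. The remaining edges add at most $K$, so $\lambda_1(F)\le x-1$. If $F$ contains a hub, take $v$ to be that hub. It is clean, its type has depth $L$, and it is not in $X^+$. Hence $\lambda_1(F)\le\lambda_1(B_L(v))\le x-\xi$. This proves \eqref{eq:U}.

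\smallskip
\noindent\emph{Step} 2. Put $\phi_u=\frac\pi2\min\{1,\operatorname{dist}_{G'}(u,V)/R\}$. For a real unit vector $f$, let $f'=f\cos\phi$ and $f''=f\sin\phi$. Then $\|f'\|^2+\|f''\|^2=1$, and
\[
\langle f,Mf\rangle=\langle f',Mf'\rangle+\langle f'',Mf''\rangle+\sum_{u,v}M_{uv}\big(1-\cos(\phi_u-\phi_v)\big)f_uf_v .
\]
The vector $f'$ is supported on $U$, and $f''$ vanishes on $V$. By \eqref{eq:U} and (ii), the first two terms add up to at most $x-\xi$.

An edge with $\phi_u\ne\phi_v$ lies in $U$ and has $1-\cos(\phi_u-\phi_v)\le2/R^2$. By \eqref{eq:U}, the adjacency part of the last sum is at most $2x/R^2=o(\xi)$. The part coming from $\iota pJ$ has entries of size at most $p$, which vanish unless $u\in U$ or $v\in U$. Its Hilbert--Schmidt norm is at most $p\sqrt{2N|U|}$. Degrees in $G'$ are at most $\Delta$, so (i) gives $|U|\le Wne^{-c\delta^2I}$. This part is therefore also $o(\xi)$, and $\lambda_1(M)\le x$. \qed

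\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Since $\mu\sim nq^-=ne^{-(1+o(1))I}$ diverges, \eqref{eq:Ilog} holds and every $N=n+O(\mu)$ is admissible. Take $\iota=1$ if $r\ge2$, and $\iota=0$ if $r=1$. Put
\[
\Phi(N,j)=\P(\cN_x(G_N)\le j),\qquad w_j=e^{-\mu}\mu^j/j! .
\]
By interlacing, $\Phi(N,j)$ is non-increasing in $N$. Stirling's formula gives $-\log w_{r-1}\sim h(s)\mu$. So we must show that
\begin{equation}\label{eq:goal}
\Phi(n,r-1)=e^{o(\mu)}w_{r-1}.
\end{equation}
The key step is the following lemma, which is proved in Section \ref{sec:insert}.

\begin{lem}\label{lem:insert}
For either sign, uniformly over $N=n+O(\mu)$ and all isomorphism-invariant families $\cA$ of graphs,
\[
\E\,\#\{v\in X^\pm(G_{N+1}):G_{N+1}-v\in\cA\}=(1+o(1))\,\mu\,\P(G_N\in\cA)+O(\zeta),
\]
where $\zeta=e^{-\omega(\mu)}$.
\end{lem}

\subsection{Upper Bound on the Probability}
Apply Lemma \ref{lem:insert} to $X^-$ and $\cA=\{\cN_x\le j\}$. If $G-v\in\cA$ for some $v$, then $|X^-(G)|\le\cN_x(G)\le j+1$. Hence
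\[
(1-o(1))\,\mu\,\Phi(N,j)\le(j+1)\,\Phi(N+1,j+1)+O(\zeta).
\]
We have $(j+1)w_{j+1}=\mu w_j$, and $w_j\ge e^{-\mu}$ for $j\le\mu$. Iterating, we obtain for $0\le i\le j\le\mu$ that
\begin{equation}\label{eq:chain}
\frac{\Phi(N,i)}{w_i}\le e^{o(\mu)}\,\frac{\Phi(N+j-i,j)}{w_j}+e^{-\omega(\mu)} .
\end{equation}
Take $N=n$, $i=r-1$ and $j=\lfloor\mu\rfloor$. Since $\Phi\le1$ and $w_{\lfloor\mu\rfloor}=e^{-o(\mu)}$, this gives the upper bound in \eqref{eq:goal}.

\subsection{Lower Bound on the Probability}
It suffices to prove
\begin{equation}\label{eq:void}
\Phi(n,\iota)\ge e^{-(1+o(1))\mu}.
\end{equation}
Indeed, apply \eqref{eq:chain} with $i=\iota$, $j=r-1$ and $N=n-j+i\le n$. By \eqref{eq:void} and monotonicity in $N$, its left side is at least $e^{-o(\mu)}$. The lower bound in \eqref{eq:goal} follows.

To prove \eqref{eq:void}, we start from a slightly larger typical graph and delete its peaks one at a time. Note that
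\begin{equation}\label{eq:stable}
X^+(G-v)=X^+(G)\setminus\{v\}\qquad\text{for }v\in X^+(G).
\end{equation}
Indeed, every other hub is at distance more than $\ell$ from $v$, so its $\ell$-ball is unchanged. The only degrees that change are those of the neighbours of $v$, and these are at most $\tau$ before and after the deletion.

By Lemma \ref{lem:geom} and Markov's inequality, there is a constant $c>0$ such that $|Y|\le k_0:=\lfloor\mu e^{-cI}\rfloor$ with high probability. Let $\cA_j$ be the family of graphs with $|X^+|=j$ in which deleting $X^+$ and at most $k_0$ further vertices leaves a graph with $\cN_x\le\iota$. Put $N=n+k_0+\lceil3\mu\rceil$. Since $\E|X^+|\sim\mu$, Proposition \ref{ppn:structure} and Markov's inequality give
\begin{equation}\label{eq:half}
\sum_{j\le3\mu}\P(G_N\in\cA_j)\ge\tfrac12 .
\end{equation}

By \eqref{eq:stable}, deleting any of the $j$ peaks from a graph in $\cA_j$ gives a graph in $\cA_{j-1}$. So Lemma \ref{lem:insert} gives, for some $\mu'\sim\mu$ and all $n<N'\le N$,
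\[
j\,\P(G_{N'}\in\cA_j)\le\mu'\,\P(G_{N'-1}\in\cA_{j-1})+O(\zeta).
\]
Iterating, we get for $j\le3\mu$ that
\[
\P(G_N\in\cA_j)\le\frac{(\mu')^j}{j!}\,\P(G_{N-j}\in\cA_0)+O(\zeta e^{\mu'}).
\]
A union bound over the $k_0$ deleted vertices, and monotonicity, give
\[
\P(G_{N-j}\in\cA_0)\le\binom N{k_0}\Phi(N-j-k_0,\iota)\le\binom N{k_0}\Phi(n,\iota).
\]
Here $\log\binom N{k_0}=O(\mu e^{-cI}I)=o(\mu)$. Summing over $j$ in \eqref{eq:half} yields $\frac12\le e^{\mu'+o(\mu)}\Phi(n,\iota)+o(1)$. This proves \eqref{eq:void}, and with it the theorem. \qed

\subsection{Proof of Lemma \ref{lem:insert}}\label{sec:insert}
Given a graph $F$ on $[N]$, add a vertex $v$ whose neighbourhood $S$ contains each vertex independently with probability $p$. Let $\psi(F)$ be the probability that $v$ is a peak of the given sign. By symmetry, the expectation in the lemma equals
\begin{equation}\label{eq:gnz}
(N+1)\,\E\big[\psi(G_N)\mathbf 1\{G_N\in\cA\}\big].
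\end{equation}
By Lemmas \ref{lem:q} and \ref{lem:geom}(c), $\E\psi(G_N)\sim q^-$.

Let $F$ and $F'$ differ in one edge $e$, and use the same $S$ for both. If $v$ is a peak in exactly one of the two extensions, then its $\ell$-ball in that extension contains an endpoint of $e$. So $|S|\ge D_0$, and some vertex of $S$ is joined to $e$, in $F$ or in $F'$, by a path of length less than $\ell$ whose vertices have degree at most $\tau$. At most $W$ vertices are joined to $e$ in this way, and this set does not depend on $S$. Hence
\[
|\psi(F)-\psi(F')|\le Wp\,b(D_0)\le e^{o(I)}q^-/n .
\]
Apply \eqref{eq:freedman} with $t=q^-/x$, and recall that $d\le x^2=e^{o(I)}$. We find that $\psi(G_N)=(1+o(1))q^-$ outside an event of probability at most $2\exp(-ne^{-o(I)})$. Since $ne^{-o(I)}\gg\mu+\log n$, this event contributes $e^{-\omega(\mu)}$ to \eqref{eq:gnz}. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

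By Proposition \ref{ppn:mu}(a), each level has $I(x_a)\asymp\log n$. Thus $x_1\asymp x_r$ by \eqref{eq:basic}. For all levels we use the values of $\delta,K,R,L,\ell,\xi,W,\tau_0,\tau,\Delta$ that belong to $x_r$, while $D_0(x_a)=(1-\sqrt\delta)D(x_a)$. At level $x_a$ this changes $\delta,K,R,\xi,\log W,\tau_0-d,\tau-d$ and $\Delta$ by bounded factors, and $4\tau\le(1-\kappa)x_a^2$ still holds. So Sections \ref{sec:tree} and \ref{sec:structure} apply at every level, with different constants.

Call a vertex an \emph{$a$-hub} if its degree is at least $D_0(x_a)$. The classes $\cT_a^\pm$ for level $x_a$ increase with $a$, and $n\Pi(\cT_a^\pm)\sim\mu(x_a)$. Put $\Lambda=\prod_a\mu(x_a)$, and let $\mathcal V\asymp\Lambda$ be the volume in the theorem.

Let $M^\pm$ count the sets of $r$ clean hubs that can be ordered so that the $a$-th has type in $\cT_a^\pm$. Since the classes are nested, membership in $\cT_a^\pm$ under $\Pi$ can be represented by the event that one uniform variable on $[0,1]$ is at most $\Pi(\cT_a^\pm)$. Lemma \ref{lem:geom}(c) therefore gives
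\[
\E M^\pm\sim\binom nr\,r!\,\operatorname{Vol}\{0\le u_1\le\dots\le u_r:u_a\le\Pi(\cT_a^\pm)\}\sim\mathcal V .
\]

Consider tuples of distinct vertices $v_1,\dots,v_r$ in which $v_a$ is an $a$-hub. By \eqref{eq:tails}, $nb(D_0(x_a))\le n^{o(1)}\mu(x_a)$. By Lemma \ref{lem:geom}(a),(b), the expected number of tuples containing a hub that is not clean is $o(\Lambda)$. The expected number of tuples for which the graph has a further $r$-hub is at most $n^{o(1)}\mu(x_r)\Lambda=o(\Lambda)$.

With probability $1-n^{-\omega(1)}$ there are no wild vertices, and Proposition \ref{ppn:structure} holds at every level. The upper tail event then provides, for each $a$, at least $a$ many $a$-hubs that are unclean or have type in $\cT_a^+$. Choose distinct $v_1,\dots,v_r$ among them in turn. Either one of them is unclean, or $M^+\ge1$. So the probability is at most $\E M^++o(\Lambda)$.

Conversely, $M^-\ge2$ requires more than $r$ many $r$-hubs. Hence $\P(M^-\ge1)\ge\E M^--o(\Lambda)$. If $M^-\ge1$, interlacing with the $r$ balls gives $\lambda_a>x_a$ for all $a$. This settles the case $\iota=0$.

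If $\iota=1$, then $d\to\infty$. With probability $1-n^{-\omega(1)}$ the average degree is at least $(1-\e/2)d$. At most $rW$ edges meet the $(L+1)$-balls of the $r$ hubs. So the graph induced outside these balls has average degree, and hence top eigenvalue, above $x_1$. It is not adjacent to the $L$-balls. Interlacing gives $\lambda_{a+1}>x_a$ for all $a$. \qed

\section{Proof of Theorem \ref{thm:bulk}}\label{sec:bulk}

Write $G=\cG_{n,p}$, and let $e(G)$ be its number of edges.

\subsection{Lower Bound on the Probability}
Fix $0<s_0<s_1<s_2<s$, and let $\P'$ be the law of $\cG_{n,s_1p}$. Under $\P'$, with high probability only $o(n)$ vertices have degree above $s_2d$. By Lemma \ref{lem:low}, with high probability deleting them leaves a graph in
\[
\mathcal E=\{\lambda_2\le2\sqrt{sd},\ \lambda_1\le sd\}.
\]
Hence some deterministic set $S$ of size $o(n)$ has $\P'(G-S\in\mathcal E)\ge2^{-n-1}$. Independently of this event, all vertices of $S$ are isolated with probability $e^{-o(nd)}$. Thus $\P'(\mathcal E)\ge e^{-o(nd)}$.

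The event $e(G)<s_0nd/2$ has $\P'$-probability at most $e^{-cnd}$. Outside it,
\[
\frac{\mathrm d\P}{\mathrm d\P'}\ge\exp\Big(\frac{nd}2\big(s_0\log(1/s_1)-1+s_1-o(1)\big)\Big).
\]
Letting $s_0\uparrow s$ gives $\P(\mathcal E)\ge\exp(-(h(s)+o(1))nd/2)$.

\subsection{Upper Bound on the Probability}
For fixed $s'<1$, Chernoff's bound gives
\[
\P(e(G)\le s'nd/2)\le\exp\big(-(h(s')-o(1))nd/2\big).
\]
Since $\lambda_1\ge2e(G)/n$, this proves the bound for $\lambda_1$. For $\lambda_r$ we construct events $\Omega_n$, with $\P(\Omega_n^c)\le2e^{-nd}$, on which $\lambda_r\le2\sqrt{sd}$ forces $e(G)\le(s+o(1))nd/2$. This suffices, because $h(s)\le1$.

Put $H=(A-\E A)/\sqrt d$, where $A=A(G)$. For $Q\subseteq[n]$, let $H^Q$ be $H$ with the rows and columns in $Q$ set to zero. For $\operatorname{Im}z>0$, put $\Gamma=(z-H)^{-1}$ and $\Gamma^Q=(z-H^Q)^{-1}$.

\smallskip
\noindent\emph{Step} 1: \emph{The event $\Omega_n$.} A given set of $an\le n/2$ vertices meets more than $\eta nd$ edges with probability at most $(ea/\eta)^{\eta nd}$. For $\eta=4/\log(1/a)$ this is at most $e^{-2nd}$. So with probability at least $1-e^{-nd}$,
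\begin{equation}\label{eq:UI}
\text{every set of $an\le n/2$ vertices meets at most $4nd/\log(1/a)$ edges.}
\end{equation}
Then $e(G)=O(nd)$, and $\deg(i)/d$ is uniformly integrable for a uniformly random vertex $i$.

Fix $z$ and $\gamma\in(0,1/2)$, and let $|Q|=\lceil\gamma n\rceil$. Call $i\in Q$ \emph{irregular} if it has at most $d/\gamma$ neighbours outside $Q$ and
\[
\Big|\sum_{j,k\notin Q,\ j\ne k}H_{ij}\Gamma^Q_{jk}H_{ki}\Big|>\gamma .
\]
Given $G-Q$, these events are independent. We claim that each has probability $e^{-\omega(d)}$.

The sum equals $4\E_B\Sigma_B$, where $B$ is a uniformly random subset of $Q^c$ and $\Sigma_B$ is the part with $j\in B$ and $k\notin B$. Under the degree bound, $|\Sigma_B|\le C(z,\gamma)$. So an irregular vertex has $|\Sigma_B|>\gamma/8$ for a proportion at least $c(z,\gamma)$ of the sets $B$. Fix $B$, and condition on the edges from $i$ to $Q^c\setminus B$, of which there are at most $d/\gamma$. Then $\Sigma_B$ is a linear form in the variables $A_{ij}-p$, $j\in B$, whose coefficients have squared norm $O(1/d)$. The Kearns--Saul inequality \cite{KeS} gives $\E e^{u(A_{ij}-p)}\le e^{Cu^2/\log(1/p)}$ for all real $u$. So $|\Sigma_B|>\gamma/8$ has conditional probability at most $4e^{-cd\log(1/p)}$. Averaging over $B$ proves the claim.

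By a union bound, with probability $1-4^ne^{-\omega(nd)}$ no such $Q$ has more than $\gamma|Q|$ irregular vertices. Let $\Omega_n$ require \eqref{eq:UI}, and this property for the first $k_n$ pairs $(z,\gamma)$ with rational coordinates. If $k_n\to\infty$ slowly enough, then $\P(\Omega_n^c)\le2e^{-nd}$.

\smallskip
\noindent\emph{Step} 2: \emph{The quadratic equation.} Fix a sequence of graphs in $\Omega_n$, and let $i$ be a uniformly random vertex. We claim that for each fixed $z$ with rational coordinates,
\begin{equation}\label{eq:qve}
\Gamma_{ii}\Big(z-\frac1d\sum_jA_{ij}\Gamma_{jj}\Big)\to1\quad\text{in probability.}
\end{equation}
Choose $Q$ uniformly of size $\lceil\gamma n\rceil$, choose $i$ uniformly in $Q$, and put $\Gamma'=\Gamma^{Q\setminus\{i\}}$. The Schur complement formula gives
\[
\Gamma'_{ii}\Big(z-\sum_{j,k\notin Q}H_{ij}\Gamma^Q_{jk}H_{ki}\Big)=1 .
\]
The following errors vanish in probability as $n\to\infty$ and then $\gamma\to0$.
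\begin{itemize}
\item The sum over $j\ne k$ has modulus at most $\gamma$, except with probability $O(\gamma)$.
\item In the diagonal sum, replacing $H_{ij}^2$ by $A_{ij}/d$ costs $O(p)$ in mean. Replacing $\Gamma^Q$ by $\Gamma'$ costs $O(1/d)$, as their difference has bounded norm and rank at most two. Restoring the indices $j\in Q$ costs $O(\gamma)$ in mean.
\item The resolvent identity gives $\E\|\Gamma-\Gamma'\|_{\rm HS}^2\le C\gamma\|H\|_{\rm HS}^2=O(\gamma n)$. Given $Q\setminus\{i\}$, the vertex $i$ is uniform on its complement. So $\E|\Gamma_{ii}-\Gamma'_{ii}|^2=O(\gamma)$, and
\[
\E\,\frac1d\sum_jA_{ij}|\Gamma_{jj}-\Gamma'_{jj}|\le\frac2n\sum_j\frac{\deg j}d\,\E|\Gamma_{jj}-\Gamma'_{jj}| .
\]
The right side vanishes by uniform integrability.
\end{itemize}
Both factors in \eqref{eq:qve} are tight, so the claim follows.

\smallskip
\noindent\emph{Step} 3: \emph{The number of edges.} Suppose these graphs also have $\lambda_r\le2\sqrt{sd}$. Fix rationals $t>t'>2\sqrt s$. For large $n$, the matrix $H$ has at most $r$ eigenvalues above $t'$. Let $\varrho_i$ be its spectral measure at the vertex $i$, and put
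\[
g_i=\int_{(-\infty,t']}\frac{\varrho_i(\mathrm d\lambda)}{t-\lambda}\in\Big[0,\frac1{t-t'}\Big],\qquad u_i=\frac1d\sum_jA_{ij}g_j .
\]
For $z=t+\mathrm iy$ we have $|\Gamma_{ii}-g_i|\le y/(t-t')^2+\varrho_i((t',\infty))/y$. The average of $\varrho_i((t',\infty))$ over $i$ is at most $r/n\to0$. Let $n\to\infty$ and then $y\to0$ in \eqref{eq:qve}, using uniform integrability once more. We find that $g_i(t-u_i)\to1$ in probability.

So there is a set $V_0$ of $n-o(n)$ vertices on which $g_i>0$ and, uniformly,
\[
u_i/g_i\le(1+o(1))\,u_i(t-u_i)\le t^2/4+o(1).
\]
Since $g_j/g_i+g_i/g_j\ge2$,
\[
\frac1d\sum_{i,j\in V_0}A_{ij}\le\frac1d\sum_{i,j\in V_0}A_{ij}\frac{g_j}{g_i}\le\sum_{i\in V_0}\frac{u_i}{g_i}\le\Big(\frac{t^2}4+o(1)\Big)n .
\]
By \eqref{eq:UI}, only $o(nd)$ edges meet the complement of $V_0$. Letting $t\downarrow2\sqrt s$ gives $e(G)\le(s+o(1))nd/2$. \qed

\section{Open Problems}

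Our results do not cover the windows in which the mechanism changes. These are $x=(2+o(1))\sqrt d$ for $\lambda_r$ with $r\ge2$, and $x=(1+o(1))d$ for $\lambda_1$. Across them the cost of the lower tail rises from $o(n)$ to order $nd$, and it would be interesting to locate the crossover. We have also not treated bounded levels. When $d$ and $x$ are both fixed, a positive fraction of the eigenvalues exceeds $x$, and we do not expect the formula in Theorem \ref{thm:lower} to remain exact.

\appendix

\section{Proofs of Technical Lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:low}}
We restrict the argument of \cite[Section 4]{BBK2} to the vertices of low degree. Let $H$ be a real symmetric $N\times N$ matrix whose entries on and above the diagonal are independent and centred. Suppose $\E H_{ij}^2\le1/N$ and $|H_{ij}|\le1/q$, where $1\le q\le N^{1/10}$. We use two facts about its nonbacktracking matrix $B$.
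\begin{itemize}
\item By \cite[Theorem 2.5]{BBK2}, the spectral radius of $B$ is less than $1+\eta$ with probability at least $1-CN^{3-cq\log(1+\eta)}$.
\item By \cite[Lemma 4.1]{BBK2}, a number $u>1$ is an eigenvalue of $B$ if and only if the following matrix is singular:
\[
M(u)_{ij}=\mathbf 1_{i=j}\Big(1+\sum_k\frac{H_{ik}^2}{u^2-H_{ik}^2}\Big)-\frac{uH_{ij}}{u^2-H_{ij}^2}.
\]
\end{itemize}
Take $H=(A-\E A)/\sqrt t$ and $q=\min\{\sqrt t,N^{1/20}\}$. With probability $1-N^{-\omega(1)}$, the matrix $M(u)$ is invertible for all $u\ge1+\eta$. It tends to the identity as $u\to\infty$, so it is positive definite at $u=1+\eta$.

A vertex $i$ of degree at most $t$ has $\sum_kH_{ik}^2\le1+p$. Hence
\[
u+\sum_k\frac{uH_{ik}^2}{u^2-H_{ik}^2}\le u+\frac1u+o(1),\qquad
\sum_j\Big|\frac{u^2H_{ij}}{u^2-H_{ij}^2}-H_{ij}\Big|=O(t^{-1/2}).
\]
Restricting $uM(u)$ to these vertices shows that the corresponding submatrix of $H$ is at most $u+1/u+o(1)\le2+\eta$ as a quadratic form. Finally, $A-pJ\le A-\E A$. \qed

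\subsection{Proof of Lemma \ref{lem:subcrit}}
Root the tree anywhere, and use \eqref{eq:rec} with $y=x-K-1$. Put $\gamma=\sqrt\delta/4$. We show by induction that all pivots are positive, that $g_v\le m(1+\gamma)$ if $\deg v\le\tau_0$, and that $g_v\le2/(x\sqrt\delta)$ otherwise.

The children of the second kind contribute at most $2K/(x\sqrt\delta)\le1$ to the sum in \eqref{eq:rec}. If $\deg v\le\tau_0$, then by \eqref{eq:basic} its pivot is at least
\[
x-K-2-\tau_0m(1+\gamma)=\frac{1-\rho\gamma-O(\delta)}m\ge\frac1{m(1+\gamma)},
\]
because $(1-\rho)\gamma\gg\delta$. Otherwise its pivot is at least
\[
x-K-2-D_0m(1+\gamma)\ge\tfrac34x\sqrt\delta-K-2\ge\tfrac12x\sqrt\delta .
\]
This completes the induction, so $y-A$ is positive definite. \qed

\end{document}
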